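\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\U}{\mathbb U}
\newcommand{\V}{\mathbb V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
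\newcommand{\ch}{\mathsf h}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\one}{\mathbf 1}

\title{\bf The Value of a Path Dependent Zero-sum Game\\
from One Dynamic Programming Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Pham and Zhang on non-Markovian zero-sum games with feedback controls acting on drift and volatility. The theorem states that, under the Isaacs condition and uniqueness for the path dependent Bellman-Isaacs equation, the game has a value and this value is the viscosity solution. Our proof uses only the easy inequality of the dynamic programming principle, and only at deterministic times. An order argument turns this inequality into a viscosity solution lying below the lower value. Symmetry gives another one above the upper value, and uniqueness closes the gap.
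\end{abstract}

\section{Introduction}

The viscosity approach to zero-sum stochastic differential games originates in Fleming and Souganidis \cite{FS}, where a strategy is played against a control. Buckdahn and Li \cite{BL} extended it to payoffs defined by backward SDEs. Pham and Zhang \cite{PZ} put the two players on an equal footing and let the payoff depend on the whole path. In their game both players use simple feedback controls of the state
\[
dX_s=\mu\big(s,u_s(X),v_s(X)\big)\,ds+\sigma\big(s,u_s(X),v_s(X)\big)\,dW_s,
\]
and a BSDE payoff $J(u,v)$ defines the lower and upper values
\[
\ul Y=\sup_u\inf_v J(u,v)\ \le\ \inf_v\sup_u J(u,v)=\ol Y .
\]
Their main result, \cite[Theorem 5.2]{PZ}, assumes the Isaacs condition and uniqueness for the path dependent Bellman-Isaacs equation, in the viscosity sense of Ekren, Keller, Touzi and Zhang \cite{EKTZ,ETZ1,ETZ2}. It concludes that $\ul Y=\ol Y$ and that this process solves the equation.

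The proof in \cite{PZ} rests on the dynamic programming principle, whose two inequalities call for different constructions:

\smallskip
{\it (i) the player who commits first pastes together nearly optimal controls;

(ii) the other player answers an arbitrary, possibly discontinuous, feedback.}
\smallskip

\noindent
The principle is then extended to stopping times and applied to test functions. Possama\"i, Touzi and Zhang \cite{PTZ} follow the same plan for a larger class of controls.

We show that (i), at deterministic times, is enough. This would be expected under a comparison principle, because (i) makes $\ul Y$ a supersolution and $\ol Y$ a subsolution. Uniqueness alone says nothing about semisolutions, so we construct two true solutions $\ul\Phi$ and $\ol\Phi$ with
\[
\ul\Phi\le\ul Y\le\ol Y\le\ol\Phi .
\]
Let $I^p$ be the backward operator of the control problem in which the maximizer is frozen at an action $p$. Let $M^\psi$ be that of the problem in which the minimizer answers every action $p$ by $\psi(p)$. We take for $\ul\Phi$ the smallest family $w$ with terminal value $\xi$ such that $w_t\ge I^p_{t,r}w_r$ for all $p$ and $t\le r$. By (i), $\ul Y$ is such a family. So is the family obtained from $\ul\Phi$ by replacing it with $M^\psi_{\cdot,r}\ul\Phi_r$ before time $r$. Minimality then gives
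\[
I^p_{t,r}\ul\Phi_r\ \le\ \ul\Phi_t\ \le\ M^\psi_{t,r}\ul\Phi_r ,
\]
and a single short time expansion converts these bounds into the two viscosity inequalities. Construction (ii) and dynamic programming at stopping times disappear. Since we work on the Wiener space, the pasting of weak solutions is replaced by Fubini's theorem. The explicit partition of the path space in \cite{PZ} is replaced by a finite subcover.

Several ideas are borrowed. The process $\ul\Phi$ is a semigroup envelope in the spirit of Nisio \cite{N1,N2}; see also Nendel and R\"ockner \cite{NR}. Its modification before time $r$ imitates the Poisson modification in Perron's method. Closest in purpose is the stochastic Perron method of S\^irbu \cite{S}, which avoids dynamic programming for Markovian games. That method uses local bumps and ends with a comparison principle. The Perron method of Ren \cite{R} for semilinear path dependent equations also needs comparison, as well as nonlinear optimal stopping. Our modification is global in space and needs none of these tools. From \cite{PZ} we take the estimate in the path variable, the pasting idea behind Lemma \ref{lem-paste}, and the response maps $\psi$, all with proofs. Beyond textbook stochastic calculus, the only result we quote is the wellposedness of Lipschitz BSDEs \cite{PP}.

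Section \ref{s-prel} fixes the notation and Section \ref{s-game} describes the game. Section \ref{s-dpp} constructs the envelope, and Section \ref{s-visc} proves the theorem. Section \ref{s-extra}, which that proof does not use, identifies $\ul\Phi$ with $\ul Y$ in the absence of uniqueness. The Appendix contains two routine verifications and two examples concerning the hypotheses. Numbered references to \cite{PZ} are to the arXiv version of September 2012.

\section{Preliminaries}\label{s-prel}

\subsection{The canonical space}

For $t\in[0,T]$, let $\Omega^t$ be the space of continuous paths $x:[t,T]\to\R^d$ with $x_t=0$. It carries the canonical process $B$, the raw filtration $\F^t=(\cF^t_s)$ and the Wiener measure $\PP^t_0$. Put $\|x\|_s:=\sup_{t\le\theta\le s}|x_\theta|$. On $\Lambda^t:=[t,T]\times\Omega^t$ we use the pseudometric
\[
\mathbf d\big((s,x),(s',x')\big):=|s-s'|+\|x_{\cdot\wedge s}-x'_{\cdot\wedge s'}\|_T ,
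\]
and $UC_b(\Lambda^t)$ is the space of bounded, uniformly continuous functions. These are progressively measurable. The superscript is dropped when $t=0$. The concatenation $\om\otimes_t x$ equals $\om$ up to time $t$ and $\om_t+x$ afterwards, and $Y^{t,\om}_s(x):=Y_s(\om\otimes_t x)$. Finally, $\mathbb S^d$ is the set of symmetric matrices with the operator norm, and $\gamma:\gamma'=\mathrm{tr}(\gamma\gamma')$.

\subsection{Probability measures}

Given $L>0$, a probability $\PP$ on $\Omega^t$ belongs to $\cP^t_L$ if $B-\int_t^\cdot a_s\,ds$ is a $\PP$-martingale with quadratic variation $\int_t^\cdot\varsigma_s^2\,ds$, for some $\F^t$-progressive processes with $|a|\le L$ and $0\le\varsigma\le\sqrt{2L}\,I_d$. The Burkholder-Davis-Gundy inequality gives $\E^\PP[\sup_{s\le\theta\le s+\delta}|B_\theta-B_s|^4]\le C\delta^2$ uniformly on $\cP^t_L$. Hence
\begin{equation}\label{small}
\PP\big(\|B\|_{t+\delta}\ge\e\big)\le C\delta^2\e^{-4},\qquad \PP\in\cP^t_L .
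\end{equation}
By Kolmogorov's tightness criterion, for each $\e>0$ there is also a compact $K_\e\subset\Omega^t$ with
\begin{equation}\label{tight}
\PP(K_\e^c)\le\e,\qquad \PP\in\cP^t_L .
\end{equation}
The following standard fact is checked in the Appendix.

\begin{lem}\label{lem-law}
On some filtered probability space with a Brownian motion $W$, let $X_t=0$ and $dX_s=a_s\,ds+\varsigma_s(X)\,dW_s$. Suppose that $a$ is progressive with $|a|\le L$, and that $\varsigma$ is $\F^t$-progressive with $0\le\varsigma\le\sqrt{2L}\,I_d$. Then the law of $X$ belongs to $\cP^t_L$.
\end{lem}

\subsection{Viscosity solutions of path dependent PDEs}

We recall the definitions used in \cite{PZ}. A function $\f\in UC_b(\Lambda^t)$ is in $C^{1,2}_b(\Lambda^t)$ if it has a bounded continuous right time derivative $\pa_t\f$ along stopped paths, and there are bounded continuous $\pa_\om\f$ and $\pa^2_{\om\om}\f$ with
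\begin{equation}\label{ito}
d\f=\pa_t\f\,ds+\pa_\om\f\cdot dB+\tfrac12\pa^2_{\om\om}\f:d\langle B\rangle
\end{equation}
under every $\PP\in\bigcup_L\cP^t_L$, and likewise for the shifts of $\f$. A \emph{hitting time} is a time $\ch=\inf\{s\ge t:B_s\notin O\}\wedge t_0$, where $t<t_0\le T$ and $O$ is an open convex neighborhood of $0$.

Let $Y\in UC_b(\Lambda)$ and $t<T$. The set $\ul\cA^LY(t,\om)$ consists of those $\f\in C^{1,2}_b(\Lambda^t)$ for which there is a hitting time $\ch$ such that
\begin{equation}\label{test}
\E^\PP\big[(\f-Y^{t,\om})_{\tau\wedge\ch}\big]\ \ge\ (\f-Y^{t,\om})(t,0)
\end{equation}
for all $\PP\in\cP^t_L$ and all $\F^t$-stopping times $\tau$. Reversing the inequality defines $\ol\cA^LY(t,\om)$.

\begin{defn}\label{def-visc}
A process $Y\in UC_b(\Lambda)$ is a viscosity solution of
\begin{equation}\label{ppde}
-\pa_tY-G(t,\om,Y,\pa_\om Y,\pa^2_{\om\om}Y)=0
\end{equation}
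if there is $L>0$ such that, for all $(t,\om)$ with $t<T$, the number
\[
\pa_t\f(t,0)+G\big(t,\om,Y_t(\om),\pa_\om\f(t,0),\pa^2_{\om\om}\f(t,0)\big)
\]
is $\ge0$ for $\f\in\ul\cA^LY(t,\om)$ and $\le 0$ for $\f\in\ol\cA^LY(t,\om)$.
\end{defn}

\section{The zero-sum game}\label{s-game}

The actions $p$ and $q$ of the two players range over nonempty sets $\U$ and $\V$. The data are a volatility $\sigma(t,p,q)\in\mathbb S^d$ with $\sigma\ge0$, a drift $\mu(t,p,q)\in\R^d$, a driver $f(t,\om,y,z,p,q)$ and a terminal payoff $\xi(\om)$. They are measurable for each fixed $(p,q)$. Throughout, $\rho_0$ is a nondecreasing modulus of continuity and the following holds.

\begin{assum}\label{assum}
{\rm(i)} $\sigma$, $\mu$, $f(\cdot,0,0,\cdot)$ and $\xi$ are bounded by $C_0$, and $f$ is $L_0$-Lipschitz in $(y,z)$.

{\rm(ii)} $|\xi(\om)-\xi(\om')|\le\rho_0(\|\om-\om'\|_T)$ and $|f(t,\om,\cdot)-f(t,\om',\cdot)|\le\rho_0(\|\om-\om'\|_t)$.

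{\rm(iii)} For each $(t,\om,y,z)$, the functions $\sigma(s,p,q)$, $\mu(s,p,q)$ and $f(s,\om_{\cdot\wedge t},y,z,p,q)$ are right continuous at $s=t$, uniformly in $(p,q)$.
\end{assum}

Remark \ref{rem-PZ} compares this with the wording of \cite{PZ}. We fix $L:=C_0(1+L_0)+C_0^2$, and write $C$ for constants depending only on $C_0,L_0,T,d$.

\subsection{The admissible controls}

As in \cite[(3.5)]{PZ}, a map $u:[t,T)\times\Omega^t\to\U$ belongs to $\cU_t$ if there is a grid $t=t_0<\dots<t_m=T$ such that $u_s=u_{t_i}$ on $[t_i,t_{i+1})$, where $u_{t_i}$ is $\cF^t_{t_i}$-measurable and takes finitely many values. The class $\cV_t$ is defined with $\V$ in place of $\U$. Two operations preserve these classes.

\emph{Shifting.} If $u\in\cU_t$, $s\ge t$ and $x\in\Omega^t$, then $u^{s,x}\in\cU_s$.

\emph{Pasting.} Let $u\in\cU_t$ and $u^1,\dots,u^n\in\cU_s$, and let $j:\Omega^t\to\{1,\dots,n\}$ be $\cF^t_s$-measurable. Define $\hat u=u$ before $s$, and $\hat u_\theta(x)=u^{j(x)}_\theta(x_\cdot-x_s)$ for $\theta\ge s$. Then $\hat u\in\cU_t$ and $\hat u^{s,x}=u^{j(x)}$.

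We work on $(\Omega^t,\PP^t_0)$ with the augmented filtration, and there write $W$ for $B$. For $(u,v)\in\cU_t\times\cV_t$, the equation
\begin{equation}\label{sde}
X_s=\int_t^s\mu\big(\theta,u_\theta(X),v_\theta(X)\big)\,d\theta+\int_t^s\sigma\big(\theta,u_\theta(X),v_\theta(X)\big)\,dW_\theta
\end{equation}
has a unique solution, obtained by integrating over one interval of a common grid after another. Note that $X$ does not depend on the path before time $t$. Inside integrals, $u_\theta$ and $v_\theta$ will stand for $u_\theta(X)$ and $v_\theta(X)$.

\subsection{The backward SDEs}

Let $\om\in\Omega$ and $r\in[t,T]$, and let $\chi$ be a bounded $\cF^t_r$-measurable variable. A BSDE with square integrable data and a Lipschitz driver has a unique square integrable solution \cite{PP}. Thus
\begin{equation}\label{bsde}
\cY_s=\chi+\int_s^rf(\theta,\om\otimes_tX,\cY_\theta,\cZ_\theta,u_\theta,v_\theta)\,d\theta-\int_s^r\cZ_\theta\cdot dW_\theta,\qquad t\le s\le r,
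\end{equation}
determines $(\cY,\cZ)$, and $\cY_t$ is a constant. All our estimates come from the usual linearization formula, cf.\ \cite{EPQ}.

\begin{lem}\label{lem-lin}
Let $(\cY',\cZ')$ solve \eqref{bsde} with a bounded terminal value $\chi'$ and with driver $f-g$, where $g$ is a bounded progressive process. Then
\[
\cY_t-\cY'_t=\E^\Q\Big[\Gamma_r(\chi-\chi')+\int_t^r\Gamma_sg_s\,ds\Big]
\]
for a process $\Gamma>0$ with $|\log\Gamma_s|\le L_0(s-t)$ and a probability $\Q\sim\PP^t_0$ under which the law of $X$ belongs to $\cP^t_L$.
\end{lem}

\begin{proof}
Put $\Delta\cY=\cY-\cY'$ and $\Delta\cZ=\cZ-\cZ'$. The difference of the values of $f$ along the two solutions is $\alpha\Delta\cY+\beta\cdot\Delta\cZ$, with $|\alpha|,|\beta|\le L_0$. Set $\beta=0$ after $r$. Let $\Gamma_s=\exp\int_t^s\alpha_\theta\,d\theta$, and let $\Q$ be the Girsanov measure under which $W^\Q=W-\int\beta\,ds$ is a Brownian motion. Then
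\[
d(\Gamma\Delta\cY)=-\Gamma g\,ds+\Gamma\Delta\cZ\cdot dW^\Q .
\]
Since $d\Q/d\PP^t_0$ is square integrable, $\E^\Q[(\int|\Delta\cZ|^2ds)^{1/2}]<\infty$. So the last term is a $\Q$-martingale, and the formula follows. Finally $dX=(\mu+\sigma\beta)\,ds+\sigma\,dW^\Q$, so Lemma \ref{lem-law} applies.
\end{proof}

Put $\kappa_t:=e^{(L_0+1)(T-t)}$, and let $\cC_t$ be the set of functions $\eta:\Omega\to\R$ such that
\[
|\eta|\le C_0\kappa_t,\qquad |\eta(\om)-\eta(\om')|\le\kappa_t\,\rho_0(\|\om-\om'\|_t).
\]
Such functions are continuous and $\cF_t$-measurable, and $\xi\in\cC_T$. The set $\cC_t$ is stable under \emph{arbitrary} suprema and infima, so the envelopes below raise no question of measurability. For $\eta\in\cC_r$ define
\[
\cE^{u,v}_{t,r}\eta(\om):=\cY_t,\quad\text{where $\cY$ solves \eqref{bsde} with }\chi=\eta(\om\otimes_tX).
\]
In particular, $\cE^{u,v}_{t,t}$ is the identity.

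\begin{lem}\label{lem-C}
The operator $\cE^{u,v}_{t,r}$ is nondecreasing and maps $\cC_r$ into $\cC_t$.
\end{lem}

\begin{proof}
Monotonicity is Lemma \ref{lem-lin} with $g=0$. Let $\delta=r-t$. Comparing with $(\cY',\cZ')=(0,0)$ gives $|\cE^{u,v}_{t,r}\eta|\le e^{L_0\delta}(\kappa_r+\delta)C_0$. Comparing with the solution for another path $\om'$, which has the same $X$, gives
\[
|\cE^{u,v}_{t,r}\eta(\om)-\cE^{u,v}_{t,r}\eta(\om')|\le e^{L_0\delta}(\kappa_r+\delta)\,\rho_0(\|\om-\om'\|_t).
\]
It remains to note that $e^{L_0\delta}(\kappa_r+\delta)\le\kappa_re^{L_0\delta}(1+\delta)\le\kappa_t$.
\end{proof}

We also need the flow property. It follows from Fubini's theorem; see the Appendix.

\begin{lem}\label{lem-flow}
Let $t\le s\le r$ and $\eta\in\cC_r$, and let $\cY$ solve \eqref{bsde} with $\chi=\eta(\om\otimes_tX)$. Then, almost surely,
\[
\cY_s=\cE^{u^{s,x},\,v^{s,x}}_{s,r}\eta\,(\om\otimes_tx)\big|_{x=X}.
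\]
\end{lem}

\subsection{The value processes}

The lower and upper values of the game are
\[
\ul Y_t:=\sup_{u\in\cU_t}\inf_{v\in\cV_t}\cE^{u,v}_{t,T}\xi
\ \le\
\ol Y_t:=\inf_{v\in\cV_t}\sup_{u\in\cU_t}\cE^{u,v}_{t,T}\xi .
\]
The \emph{mirror game} is obtained by exchanging the players and replacing $\xi$ by $-\xi$ and $f(\cdot,y,z,\cdot)$ by $-f(\cdot,-y,-z,\cdot)$. It satisfies Assumption \ref{assum}, its payoff operators are $\eta\mapsto-\cE^{u,v}_{t,r}(-\eta)$, and its lower value is $-\ol Y$.

\begin{rem}\label{rem-PZ}
(i) In \cite{PZ} the drift has the form $\mu=\sigma b$, and the BSDE is written on the canonical space under the law of $X$. If $(Y,Z)$ solves it, then $(Y(X),\sigma Z(X))$ solves \eqref{bsde}, so the payoffs are the same. Here we read the integrator in \cite[(3.7)]{PZ} as the martingale part of $B$, as the Hamiltonians \cite[(5.1)]{PZ} require. Integrating against $B$ itself, as printed there, amounts to replacing $f$ by $f-b\cdot z$. That driver is covered by our results as well, and $b$ then cancels from the Hamiltonians.

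(ii) Assumption \ref{assum} spells out two conditions that \cite{PZ} uses without listing them. The continuity of $f$ is stated there at $(y,z)=(0,0)$, but the proof of \cite[Lemma 4.1]{PZ} uses it for all $(y,z)$. The coefficients $\sigma$ and $b$ are only said to be bounded, but the proof of \cite[Theorem 5.1]{PZ} freezes them at the initial time, uniformly in the actions. Example \ref{eg} shows that neither condition can simply be omitted.
\end{rem}

\section{The dynamic programming inequality and the envelope}\label{s-dpp}

For an action $p\in\U$ and an arbitrary map $\psi:\U\to\V$, set
\[
S_{t,r}\eta:=\sup_{u\in\cU_t}\inf_{v\in\cV_t}\cE^{u,v}_{t,r}\eta,\qquad
I^p_{t,r}\eta:=\inf_{v\in\cV_t}\cE^{p,v}_{t,r}\eta,\qquad
M^\psi_{t,r}\eta:=\sup_{u\in\cU_t}\cE^{u,\psi(u)}_{t,r}\eta .
\]
Here $p$ also denotes the constant control, and $\psi(u)\in\cV_t$ because $u$ takes finitely many values. By Lemma \ref{lem-C}, these operators are nondecreasing from $\cC_r$ to $\cC_t$. Choosing $u\equiv p$ shows that
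\begin{equation}\label{order}
I^p_{t,r}\le S_{t,r}\qquad\text{and}\qquad I^p_{t,r}\le M^\psi_{t,r}.
\end{equation}
The next lemma is the only place in the proof of the main theorem where controls are pasted.

\begin{lem}\label{lem-paste}
For $t\le s\le r$ we have $S_{t,s}S_{s,r}\le S_{t,r}$ on $\cC_r$.
\end{lem}

\begin{proof}
We may assume $t<s<r$. Fix $\eta\in\cC_r$, $\om\in\Omega$, $u\in\cU_t$ and $\e>0$, and put $\zeta:=S_{s,r}\eta$. The sets
\[
O(u'):=\Big\{x\in\Omega^t:\ \inf_{v'\in\cV_s}\cE^{u',v'}_{s,r}\eta(\om\otimes_tx)>\zeta(\om\otimes_tx)-\e\Big\},\qquad u'\in\cU_s,
\]
cover $\Omega^t$. They are open and $\cF^t_s$-measurable by Lemma \ref{lem-C}. Hence finitely many of them, $O(u^1),\dots,O(u^n)$, cover the compact set $K_\e$ of \eqref{tight}. Let $j(x)$ be the first index with $x\in O(u^j)$, or $1$ if there is none. Let $\hat u$ be the control that follows $u$ before $s$ and $u^{j(x)}$ afterwards.

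Take any $v\in\cV_t$, and let $X$ and $\cY$ be the processes defining $\cE^{\hat u,v}_{t,r}\eta(\om)$. By Lemma \ref{lem-flow}, $\cY_s$ is bounded and
\[
\cY_s\ge\zeta(\om\otimes_tX)-\e-C\one_{\{X\notin K_\e\}} .
\]
On $[t,s]$ we have $\hat u=u$. Apply Lemma \ref{lem-lin} on this interval with $\chi=\cY_s$, $\chi'=\zeta(\om\otimes_tX)$ and $g=0$. Together with \eqref{tight}, it gives
\[
\cE^{\hat u,v}_{t,r}\eta(\om)\ge\cE^{u,v}_{t,s}\zeta(\om)-C\e .
\]
Since $\hat u$ does not depend on $v$, we get $S_{t,r}\eta(\om)\ge\inf_v\cE^{u,v}_{t,s}\zeta(\om)-C\e$. Now let $\e\to0$ and take the supremum over $u$.
\end{proof}

\begin{cor}\label{cor}
For $t\le s\le r$ we have $M^\psi_{t,s}M^\psi_{s,r}\le M^\psi_{t,r}$ and $I^p_{t,s}I^p_{s,r}\ge I^p_{t,r}$.
\end{cor}

\begin{proof}
Both are cases of Lemma \ref{lem-paste}. Indeed, $M^\psi$ is the operator $S$ of the game in which the minimizer has a single action and the coefficients are evaluated at $(p,\psi(p))$. Likewise, $\eta\mapsto-I^p(-\eta)$ is the operator $S$ of the mirror of the game with $\U=\{p\}$.
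\end{proof}

Let $\cK$ be the set of families $w=(w_t)_{0\le t\le T}$ with $w_t\in\cC_t$, $w_T=\xi$, and
\begin{equation}\label{K}
w_t\ge I^p_{t,s}w_s\qquad\text{for all $t\le s$ and $p\in\U$.}
\end{equation}
By Lemma \ref{lem-paste} and \eqref{order}, $\ul Y_t=S_{t,T}\xi\ge S_{t,s}\ul Y_s\ge I^p_{t,s}\ul Y_s$. Thus $\ul Y\in\cK$, and the \emph{envelope}
\begin{equation}\label{Phi}
\ul\Phi_t(\om):=\inf_{w\in\cK}w_t(\om)\qquad\text{satisfies}\qquad \ul\Phi\le\ul Y,\quad\ul\Phi_T=\xi .
\end{equation}
The following observation takes the place of the second dynamic programming inequality.

\begin{prop}\label{prop-key}
For all $t\le r$, $p\in\U$ and $\psi:\U\to\V$,
\begin{equation}\label{key}
I^p_{t,r}\ul\Phi_r\ \le\ \ul\Phi_t\ \le\ M^\psi_{t,r}\ul\Phi_r .
\end{equation}
\end{prop}

\begin{proof}
We have $\ul\Phi_t\in\cC_t$, and $w_t\ge I^p_{t,r}w_r\ge I^p_{t,r}\ul\Phi_r$ for every $w\in\cK$. This proves the first inequality, and so $\ul\Phi\in\cK$.

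For the second, fix $r$ and $\psi$, and define
\[
w_t:=M^\psi_{t,r}\ul\Phi_r\quad\text{for }t\le r,\qquad\qquad w_t:=\ul\Phi_t\quad\text{for }t\ge r .
\]
By the minimality of $\ul\Phi$, it is enough to show that $w\in\cK$. Only \eqref{K} needs checking, and it is clear for $r\le t\le s$. For $t\le s\le r$, Corollary \ref{cor} and \eqref{order} give
\[
w_t\ge M^\psi_{t,s}M^\psi_{s,r}\ul\Phi_r=M^\psi_{t,s}w_s\ge I^p_{t,s}w_s .
\]
For $t<r<s$, the two previous cases and Corollary \ref{cor} give
\[
w_t\ge I^p_{t,r}w_r\ge I^p_{t,r}I^p_{r,s}w_s\ge I^p_{t,s}w_s .\qedhere
\]
\end{proof}

\begin{lem}\label{lem-reg}
The envelope $\ul\Phi$ belongs to $UC_b(\Lambda)$.
\end{lem}

\begin{proof}
Let $r=t+\delta$ and $y:=\ul\Phi_r(\om_{\cdot\wedge t})$. Apply Lemma \ref{lem-lin} with $(\cY',\cZ')=(y,0)$, so that $|g|\le C$, and then \eqref{small} with $\e=\delta^{1/4}$. For all $(u,v)$ we obtain
\[
\big|\cE^{u,v}_{t,r}\ul\Phi_r(\om)-y\big|\le C\,\E^\Q\big[\rho_0(\|X\|_r)\wedge1\big]+C\delta\le C\big[\rho_0(\delta^{1/4})+\delta\big].
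\]
By \eqref{key}, the same bound holds for $|\ul\Phi_t(\om)-y|$. Since $\ul\Phi_r\in\cC_r$, it follows that
\[
|\ul\Phi_t(\om)-\ul\Phi_r(\om')|\le C\big[\rho_0(\delta^{1/4})+\delta+\rho_0(\|\om_{\cdot\wedge t}-\om'_{\cdot\wedge r}\|_T)\big].\qedhere
\]
\end{proof}

\section{Viscosity solution properties}\label{s-visc}

Define
\[
F(t,\om,y,z,\gamma,p,q):=\tfrac12\sigma^2(t,p,q):\gamma+\mu(t,p,q)\cdot z+f\big(t,\om,y,\sigma(t,p,q)z,p,q\big),
\]
and the Hamiltonians $\ul G:=\sup_p\inf_qF$ and $\ol G:=\inf_q\sup_pF$.

\begin{thm}\label{thm-visc}
Under Assumption \ref{assum}, $\ul\Phi$ is a viscosity solution of \eqref{ppde} with $G=\ul G$.
\end{thm}

\begin{proof}
Fix $(t,\om)$ with $t<T$, and let $\f$ belong to $\ul\cA^L\ul\Phi(t,\om)$ or to $\ol\cA^L\ul\Phi(t,\om)$, with hitting time $\ch$. After adding a constant to $\f$, we may assume that $D:=\ul\Phi^{t,\om}-\f$ vanishes at $(t,0)$. Put
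\[
H(p,q):=\pa_t\f(t,0)+F\big(t,\om,\f(t,0),\pa_\om\f(t,0),\pa^2_{\om\om}\f(t,0),p,q\big).
\]
This function is bounded, and we must determine the sign of $H_*:=\sup_p\inf_qH(p,q)$.

\smallskip
\emph{Step 1.} Let $r=t+\delta$. We claim that for each $(u,v)\in\cU_t\times\cV_t$ there is $\Q$ as in Lemma \ref{lem-lin} such that
\begin{equation}\label{exp}
\cE^{u,v}_{t,r}\ul\Phi_r(\om)-\ul\Phi_t(\om)=\E^\Q\Big[D_{r\wedge\ch}(X)+\int_t^rH(u_s,v_s)\,ds\Big]+o(\delta),
\end{equation}
where $o(\delta)$ is uniform in $(u,v)$ as $\delta\downarrow0$.

By \eqref{ito}, the pair $\cY'_s=\f(s,X)$, $\cZ'_s=\sigma(s,u_s,v_s)\pa_\om\f(s,X)$ satisfies the hypothesis of Lemma \ref{lem-lin} with
\[
g_s=\pa_t\f(s,X)+F\big(s,\om\otimes_tX,(\f,\pa_\om\f,\pa^2_{\om\om}\f)(s,X),u_s,v_s\big).
\]
So the left side of \eqref{exp} equals $\E^\Q[\Gamma_rD_r(X)+\int_t^r\Gamma_sg_s\,ds]$.

The variables $D_r(X)$ and $g_s-H(u_s,v_s)$, $t\le s<r$, are uniformly bounded. On the event $\{\|X\|_r\le\delta^{1/4}\}$ they are $o(1)$, uniformly in $(u,v)$. This follows from the continuity of $D$ and of $\f$ and its derivatives at $(t,0)$, and from Assumption \ref{assum}. (The convergence in part (iii) is locally uniform in $(y,z)$ because $f$ is Lipschitz.) By \eqref{small}, the complementary event has $\Q$-probability $O(\delta)$. As $\Gamma_s=1+O(\delta)$, we may therefore replace $\Gamma$ by $1$ and $g_s$ by $H(u_s,v_s)$ at a cost $o(\delta)$.

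Finally, there is $\e_0>0$ such that $\{\ch<r\}\subset\{\|B\|_r\ge\e_0\}$ for small $\delta$. By \eqref{small} again, replacing $D_r$ by $D_{r\wedge\ch}$ costs $O(\delta^2)$. This proves \eqref{exp}.

\smallskip
\emph{Step 2.} Suppose $\f\in\ol\cA^L\ul\Phi(t,\om)$. The reverse of \eqref{test}, with $\tau=r$, gives $\E^\Q[D_{r\wedge\ch}(X)]\ge0$. By \eqref{key} and \eqref{exp}, for each $p\in\U$,
\[
0\ge I^p_{t,r}\ul\Phi_r(\om)-\ul\Phi_t(\om)\ge\delta\inf_qH(p,q)+o(\delta).
\]
Hence $H_*\le0$.

Suppose $\f\in\ul\cA^L\ul\Phi(t,\om)$, so that $\E^\Q[D_{r\wedge\ch}(X)]\le0$. Given $\e>0$, choose $\psi$ with $H(p,\psi(p))\le H_*+\e$ for all $p$. By \eqref{key} and \eqref{exp},
\[
0\le M^\psi_{t,r}\ul\Phi_r(\om)-\ul\Phi_t(\om)\le\delta(H_*+\e)+o(\delta).
\]
Hence $H_*\ge0$.
\end{proof}

We can now prove \cite[Theorem 5.2]{PZ}.

\begin{thm}\label{thm-main}
Let Assumption \ref{assum} and the Isaacs condition $\ul G=\ol G=:G$ hold. Suppose that \eqref{ppde} has at most one viscosity solution with terminal value $\xi$. Then $\ul Y=\ol Y$, and this process is the unique viscosity solution.
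\end{thm}

\begin{proof}
Let $-\ol\Phi$ be the envelope of the mirror game. The lower value of that game is $-\ol Y$, so \eqref{Phi} gives
\[
\ul\Phi\le\ul Y\le\ol Y\le\ol\Phi,\qquad\ul\Phi_T=\ol\Phi_T=\xi .
\]
The lower Hamiltonian of the mirror game is $-\ol G(t,\om,-y,-z,-\gamma)$, and a change of sign exchanges the two classes of test functions. By Theorem \ref{thm-visc}, $\ol\Phi$ therefore solves \eqref{ppde} with generator $\ol G$, while $\ul\Phi$ solves it with generator $\ul G$. The two equations coincide, so $\ul\Phi=\ol\Phi$ by uniqueness.
\end{proof}

\section{The two values without uniqueness}\label{s-extra}

The proof of the main theorem is complete. For the reader who also wants \cite[Theorem 5.1]{PZ}, we add the following complement. It is here, and only here, that construction (ii) of the Introduction enters. The induction on the grid is that of \cite[Lemma 4.2, Step 2]{PZ}.

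\begin{prop}
Under Assumption \ref{assum} alone, $\ul Y=\ul\Phi$ and $\ol Y=\ol\Phi$. Hence $\ul Y$ and $\ol Y$ are viscosity solutions of \eqref{ppde} with generators $\ul G$ and $\ol G$, respectively.
\end{prop}

\begin{proof}
By symmetry it suffices to show $\ul Y\le\ul\Phi$. Fix $(t,\om)$ and $u\in\cU_t$ with grid $t_0<\dots<t_m$, and put $c_i:=\inf_{v}\cE^{u,v}_{t,t_i}\ul\Phi_{t_i}(\om)$. Since $c_0=\ul\Phi_t(\om)$ and $c_m=\inf_v\cE^{u,v}_{t,T}\xi(\om)$, it is enough to prove $c_{i+1}\le c_i$.

Let $s=t_i$, $r=t_{i+1}$ and $\e>0$. For each of the finitely many values $p$ of $u_s$, the open sets
\[
\big\{x\in\Omega^t:\ \cE^{p,v'}_{s,r}\ul\Phi_r(\om\otimes_tx)<\ul\Phi_s(\om\otimes_tx)+\e\big\},\qquad v'\in\cV_s,
\]
cover $\Omega^t$, by \eqref{key}. For each such $p$, keep a finite list of them that covers $K_\e$. Given $v\in\cV_t$, let $\hat v$ follow $v$ before $s$. Afterwards let it use the first $v'$ in the list for $p=u_s(x)$ whose set contains $x$, or the first member of that list if there is none.

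Let $X$ and $\cY$ be the processes defining $\cE^{u,\hat v}_{t,r}\ul\Phi_r(\om)$. As $u^{s,x}\equiv u_s(x)$ on $[s,r)$, Lemma \ref{lem-flow} gives $\cY_s\le\ul\Phi_s(\om\otimes_tX)+\e+C\one_{\{X\notin K_\e\}}$. Lemma \ref{lem-lin} and \eqref{tight} then yield $c_{i+1}\le\cE^{u,v}_{t,s}\ul\Phi_s(\om)+C\e$. Since $v$ and $\e$ are arbitrary, $c_{i+1}\le c_i$.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{lem-law}}

Let $\Q$ be the underlying probability. Under the finite measure $ds\otimes\Q$, condition $a$ on the inverse image of the progressive $\sigma$-field of $\Lambda^t$ by the map $(s,X)$. The result has the form $\bar a_s(X)$, with $\bar a$ progressive and $|\bar a|\le L$. For $s<r$ and $A\in\cF^t_s$,
\[
\E^\Q\big[\one_A(X)(X_r-X_s)\big]=\E^\Q\Big[\one_A(X)\int_s^ra_\theta\,d\theta\Big]=\E^\Q\Big[\one_A(X)\int_s^r\bar a_\theta(X)\,d\theta\Big].
\]
Thus $B-\int\bar a\,ds$ is a martingale under the law of $X$. Its quadratic variation is that of $B$, namely $\int\varsigma^2ds$. \qed

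\subsection{Proof of Lemma \ref{lem-flow}}

The measure $\PP^t_0$ is the product of the law of $W|_{[t,s]}$ and the law $\PP^s_0$ of the increments after $s$. Freeze the first coordinate. For a square integrable progressive process $N$, almost every section of $\int_s^\cdot N\,dW$ is the It\^o integral of the corresponding section of $N$. This is clear for elementary $N$. In general, take elementary $N^n$ with $\sum_n\E\int|N^n-N|^2d\theta<\infty$, and use Doob's inequality and Fubini's theorem.

Now take sections in \eqref{sde} and \eqref{bsde}. Almost every frozen coordinate determines the path $x=X$ on $[t,s]$. The section of $X-X_s$ solves \eqref{sde} on $[s,T]$ with controls $(u^{s,x},v^{s,x})$. The section of $(\cY,\cZ)$ is square integrable and solves the corresponding BSDE on $[s,r]$ with initial path $\om\otimes_tx$. Uniqueness for these two equations gives the claim. \qed

\subsection{The continuity hypotheses}

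\begin{eg}\label{eg}
Let $d=1$ and let $\V$ be a single point, so that the Isaacs condition holds.

(i) Take $\U=[0,T]$, $\sigma=1$, $\mu(t,p)=\one_{\{p=t\}}$, $f=0$ and $\xi=\sin\om_T$. Only Assumption \ref{assum}(iii) fails. The Hamiltonian is $G=\frac12\gamma+z^+$, a uniformly parabolic case covered by the uniqueness results in \cite[Section 6]{PZ}. A control takes finitely many values, so its drift vanishes for almost every time. Both values therefore equal $Y_t=e^{-(T-t)/2}\sin\om_t$. This smooth process is its own test function, and
\[
\pa_tY+G(\pa_\om Y,\pa^2_{\om\om}Y)=e^{-(T-t)/2}(\cos\om_t)^+ ,
\]
which is positive at $\om_t=0$. So $Y$ is not a viscosity solution.

(ii) Take $\sigma=\mu=0$, $\xi=1$ and $f=y\one_{\{\om_t>0\}}$, which vanishes at $y=0$. Both values equal $\exp\big((T-t)\one_{\{\om_t>0\}}\big)$. This process is discontinuous, hence not a viscosity solution.
\end{eg}

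\end{document}
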